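# The Landesman–Lazer theorem at the edge of the essential spectrum, and its critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bounded time-periodic solutions of $u_t=\Delta u+V(x)u+f(t,x,u)$ on $\mathbb R^N$, with $f$ bounded. The known Landesman–Lazer theorem for this problem requires $0$ to be an isolated eigenvalue of finite multiplicity of $H=-\Delta-V$. We allow $0$ to be an endpoint of any spectral gap, and we test the Landesman–Lazer inequality on approximate null sequences in $L^1$. For $N\le3$ this condition, with the sign that matches the gap, gives existence and a priori bounds, with no decay or periodicity assumption on $V$. For nonlinearities lying strictly between their limits it is also necessary. The theorem is false in every dimension $N\ge4$, even for smooth bounded $V$ with $H\ge0$. It is also false inside the essential spectrum, already for $N=1$. It remains true in all dimensions at isolated spectral points of any multiplicity, and for potentials with inverse-square decay.

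## 1. Introduction

Consider
$$u_t+Hu+\sigma g(t,x,u)=0\quad\text{on }\mathbb R\times\mathbb R^N,\qquad H=-\Delta-V,\qquad \sigma\in\{1,-1\}.\tag{1}$$
Throughout, $g$ is a bounded Carathéodory function, $T$-periodic in $t$. The potential $V$ is real and satisfies
$$\|V\|_*:=\sup_y\|V\|_{L^p(B_1(y))}<\infty\qquad\text{for some }p\ge2,\ p>N/2 .$$
Thus $H$ is self-adjoint on $W^{2,2}(\mathbb R^N)$. Solutions are understood in the sense of distributions. Bounded solutions are locally Hölder continuous, with $u_t,D^2u\in L^2_{\rm loc}$.

### Previous results

Landesman and Lazer [LL] found the solvability condition for bounded perturbations of a resonant elliptic problem on a bounded domain. Brezis and Nirenberg [BN] developed a general theory, including periodic parabolic problems, for linear parts with closed range and compact partial inverse.

Ćwiszewski and Łukasiak [CL] proved a Landesman–Lazer theorem for (1) on $\mathbb R^N$. In their result $0$ is an eigenvalue below the essential spectrum, and the Lipschitz coefficient of $g$ lies in $L^p(\mathbb R^N)$. Later work treats the stationary problem [CKr, CK1, CK2]. The most recent paper [CK2] allows Kato-class potentials and nonlinearities that do not decay in $x$. It still requires resonance below the essential spectrum, at a distance exceeding the Lipschitz constant of $g$ at spatial infinity. Schechter [Sc] allows essential spectrum on both sides of an isolated eigenvalue of finite multiplicity.

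At an edge of the essential spectrum, nontrivial solutions of unforced stationary equations have been found variationally [BD, Me, Li]. Zieliński [Z] gave sufficient conditions for solvability in $L^2$ under monotonicity and sign hypotheses. For ordinary differential equations with constant coefficients, bounded solutions have been characterized by upper and lower means of the forcing [Ah, OT, SV].

This paper gives a Landesman–Lazer theorem for (1) at spectral edges, where the range of $H$ need not be closed. It also determines the dimensions in which that theorem holds for all potentials.

### Results

For $M>0$ and $\psi\in L^1(\mathbb R^N)$ put
$$g_M^+(x)=\frac1T\int_0^T\inf_{s\ge M}g(t,x,s)\,dt,\qquad g_M^-(x)=\frac1T\int_0^T\sup_{s\le -M}g(t,x,s)\,dt,$$
$$J_M(\psi)=\int_{\{\psi>0\}}g_M^+\psi+\int_{\{\psi<0\}}g_M^-\psi .$$
The functionals $J_M$ are uniformly Lipschitz on $L^1$. They increase to the classical Landesman–Lazer functional $J_\infty$.

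A *null sequence* is a sequence $\psi_n\in C_c^\infty(\mathbb R^N)$ with $\|\psi_n\|_1=1$ and $\|H\psi_n\|_1\to0$. Our two hypotheses are:

**(LL)** For some $M$, every null sequence satisfies $\liminf_n J_M(\psi_n)>0$.

**(Gap)** For some $\delta>0$, $\operatorname{spec}(\sigma H)\cap(-\delta,0)=\emptyset$.

Condition (Gap) asks for a gap on one side of $0$ only. Condition (LL) holds for every $V$ if $g(t,x,s)\operatorname{sgn}s\ge c>0$ for large $|s|$. If $0\notin\operatorname{spec}_{\rm ess}H$, then (LL) is exactly the classical condition $J_\infty>0$ on $\ker H\setminus\{0\}$; see Section 5.

**Theorem 1.** *Assume (LL), (Gap), and one of the following.*

- *(a) $N\le3$.*
- *(b) $0$ is not an accumulation point of $\operatorname{spec}H$. The kernel may be infinite-dimensional.*
- *(c) $\sigma=1$ and $V\le V_0+C|x|^{-2}$ for large $|x|$, where $V_0\in L^\infty$ and $\Delta\varphi+V_0\varphi=0$ has a solution on $\mathbb R^N$ with $0<\inf\varphi\le\sup\varphi<\infty$.*

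*Then (1) has a bounded $T$-periodic solution, and all bounded $T$-periodic solutions satisfy a common $L^\infty$ bound. If $g$ does not depend on $t$, there is a bounded stationary solution.*

No Lipschitz, monotonicity or decay condition is imposed on $g$. Case (a) covers every gap edge of every admissible potential. Case (b) contains the existence theorem of [CL]. In (c) one may take $V_0=0$, or any bounded periodic $V_0$ with $\inf\operatorname{spec}(-\Delta-V_0)=0$.

For the original class of nonlinearities of Landesman and Lazer, the condition is exact.

**Theorem 2.** *Let $g=\beta(s)-h(t,x)$, where $h$ is bounded and $T$-periodic. Let $\beta$ be continuous, with finite limits $\beta_\pm$ at $\pm\infty$ and $\beta_-<\beta(s)<\beta_+$ for all $s$.*

*(i) Assume (Gap) and one of (a)–(c). Then the following are equivalent:*

- *(LL) holds;*
- *(1) has a bounded $T$-periodic solution;*
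- *(1) has a bounded solution on $(0,\infty)\times\mathbb R^N$.*

*(ii) Let $V\in L^\infty$ tend to $0$ at infinity. Let $h_R(y)$ be the mean of $h$ over $(0,T)\times B_R(y)$. Then (LL) holds if and only if both of the following hold:*
$$J_\infty(\phi)>0\quad\text{for all }\phi\in L^1\setminus\{0\}\text{ with }H\phi=0,\tag{2}$$
$$\beta_-<\inf h_R\le\sup h_R<\beta_+\quad\text{for some }R>0.\tag{3}$$

In the setting of (ii) with $\sigma=1$, (Gap) says that $H$ has finitely many negative eigenvalues. Non-integrable zero-energy states, such as threshold resonances, impose no further condition.

The next two theorems show that neither the restriction on the dimension nor (Gap) can be dropped.

**Theorem 3.** *For every $N\ge4$ there is a smooth $V$, bounded with all its derivatives, such that $H\ge0$ and*
$$u_t=\Delta u+V(x)u-\arctan u+1$$
*has no bounded solution on $(0,\infty)\times\mathbb R^N$. For this equation both (LL) and (Gap) hold.*

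**Theorem 4.** *Let $N=1$, $V\equiv1$ and $\sigma=\pm1$. There is a smooth bounded $g$, $2\pi$-periodic in $t$, with $g(t,x,s)\operatorname{sgn}s\ge1$ for large $|s|$, such that (1) has no bounded $2\pi$-periodic solution.*

### Why three is critical

This paragraph is motivation only. The time average $v$ of a solution essentially satisfies
$$\int\eta^2|v|\le K\int\eta^2+K\int v^2|\nabla\eta|^2\qquad\text{for all }\eta .$$
So the mass $|v|$ must be supplied by sources of bounded density, through a medium of conductivity $v^2$. A filament of length $r$ on which $|v|\approx r^2$ has mass $r^3$ and conductance $r^3$, while the surrounding cube supplies $r^N$. For $N\ge4$ an infinite tree of filaments can be sustained. For $N=3$ each generation consumes a fixed share of the supply, so the number of generations is bounded. This is the threshold $\alpha=1-1/N$ of branched transport [X], at $\alpha=2/3$.

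## 2. Linear estimates

Write $\mathbb T=\mathbb R/T\mathbb Z$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. A bar denotes the time average.

We use two standard facts. The first is the form bound
$$\int|V||\psi|^2\le\tfrac12\|\nabla\psi\|_2^2+C\|\psi\|_2^2 .$$
The second is the interior estimate. If $u\in L^2(\mathbb T;W^{1,2}_{\rm loc})$ solves $u_t+Hu=F\in L^\infty$, then for every unit cube $Q$,
$$\|u\|_{C^\alpha(\mathbb T\times Q)}+\|\nabla u\|_{L^2(\mathbb T\times Q)}\le C\big(\|u\|_{L^1(\mathbb T\times3Q)}+\|F\|_\infty\big).\tag{4}$$
Here $\alpha>0$ and $C$ depend only on $N,p,T,\|V\|_*$. See [LSU, Ch. III]; the usual interpolation argument puts the $L^1$ norm on the right. The estimate also holds for $H-z$, locally uniformly in $z\in\mathbb C$.

Let $\theta=\theta_{\gamma,y}=e^{-\gamma\langle x-y\rangle}$ with $0<\gamma\le1$. Then $|\nabla\theta|+|\Delta\theta|\le C\gamma\theta$.

**Lemma 5.**

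*(i) Every bounded $T$-periodic solution of $u_t+Hu=F\in L^\infty$ satisfies $\|u-\bar u\|_\infty\le C\|F\|_\infty$, with $C=C(N,p,T,\|V\|_*)$.*

*(ii) If $0\notin\operatorname{spec}H$, this equation has a unique bounded $T$-periodic solution for each $F\in L^\infty(\mathbb T\times\mathbb R^N)$. It satisfies $\|u\|_\infty\le C\|F\|_\infty$, and $\|\theta u\|_2\le C\|\theta F\|_2$ for small $\gamma$.*

*(iii) The conclusions of (ii) hold for the stationary equation $(H-z)v=F$, locally uniformly in $z\in\mathbb C\setminus\operatorname{spec}H$.*

*Proof.* We use the argument of Combes and Thomas [CT]. Suppose $(H-z)v=F$ with $\theta v,\theta\nabla v,\theta F\in L^2$. Take the real part of the inner product with $\theta^2v$. By the form bound,
$$\|\theta\nabla v\|_2\le C(\|\theta v\|_2+\|\theta F\|_2),$$
with $C$ independent of $\operatorname{Im}z$. Since $(H-z)(\theta v)=\theta F-2\nabla\theta\cdot\nabla v-v\Delta\theta$,
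$$\operatorname{dist}(z,\operatorname{spec}H)\,\|\theta v\|_2\le C\|\theta F\|_2+C\gamma\|\theta v\|_2 .$$
So $\|\theta v\|_2\le C\|\theta F\|_2$ for small $\gamma$. This is uniform when $\operatorname{Re}z$ is bounded and $z$ stays away from the spectrum.

Apply this to the Fourier coefficients of $u$ in time, with $z=-2\pi ik/T$. Use $k\ne0$ for (i) and all $k$ for (ii). Parseval's identity gives the weighted estimate for $u-\bar u$, respectively $u$, uniformly in $y$. Then (4) gives the $L^\infty$ bounds, and uniqueness follows.

For existence, solve in $L^2$ with right side $F1_{B_n}$ and let $n\to\infty$, using the same estimates. The proof of (iii) is identical. ∎

**Lemma 6.** *Assume (b), and let $X=\{v\in L^\infty:Hv\in L^\infty\}$. Then $\|(H-z)^{-1}\|_{L^\infty\to L^\infty}\le C/|z|$ for small $z\ne0$. There are bounded operators $\Pi,S:L^\infty\to X$ with*
$$H\Pi=0,\qquad HS=I-\Pi,\qquad v=\Pi v+SHv\quad(v\in X).$$
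*On compactly supported functions, $\Pi$ is the orthogonal projection onto $\ker H$.*

*Proof.* By Lemma 5(iii), $\mathcal R(z)=(H-z)^{-1}:L^\infty\to X$ is holomorphic in a punctured disc about $0$. Its Laurent coefficients are contour integrals. They are therefore continuous in the norm $\|\theta\,\cdot\|_2$, and on compactly supported functions they agree with the coefficients of the $L^2$ resolvent.

By self-adjointness, the coefficients of order at most $-2$ vanish. Thus $\mathcal R(z)=-z^{-1}\Pi+S+O(z)$. Now compare coefficients in $(H-z)\mathcal R(z)=I$ and in $\mathcal R(z)(H-z)v=v$. ∎

## 3. A lattice lemma

In this section $|\cdot|$ is the maximum norm on $\mathbb Z^N$. For $a:\mathbb Z^N\to\mathbb R$ put
$$(Da)_j=\max_{|k-j|\le2}|a_k-a_j| .$$

Call $w:\mathbb Z^N\to[1,\infty)$ *thin* if for every $L>0$ there are $b=b(L)$ and $r_0=r_0(L)$ with the following property. Whenever $r\ge r_0$ is an integer and
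$$\sum_{|k-j|\le2r}w_k\le Lr^N,\tag{5}$$
the set $\{w>br^2\}$ meets at most $r/8$ of the spheres $\{k:|k-j|=n\}$, $0\le n\le r+1$.

**If $N\le3$, every $w$ is thin**, with $b=8L$ and $r_0=1$. Indeed, (5) allows at most $r^{N-2}/8\le r/8$ sites with $w_k>8Lr^2$. This is the only place where $N\le3$ is used.

**Lemma 7.** *Let $w$ be bounded and thin. Suppose that for all finitely supported $a$,*
$$\sum a^2w\le K\sum a^2+K\sum w^2(Da)^2 .\tag{6}$$
*Then $\sup w$ is bounded in terms of $N$, $K$ and the functions $b(\cdot)$, $r_0(\cdot)$ only.*

*Proof.* Since $w$ is bounded, (6) holds for all $a\in\ell^2$. We use the following elementary estimate. If $d$ is $1$-Lipschitz and $0<s\le1$, then
$$D(e^{-sd})\le e^2s\,e^{-sd}\,Dd .\tag{7}$$

**Step 1: choice of a scale.** Let $r^2\ge\sup w$, and take $a_k=e^{-\gamma_0|k-j|/r}$, where $0<\gamma_0\le1$ and $4e^4K\gamma_0^2\le\frac12$. By (7), the last term of (6) is at most $\frac12\sum a^2w$. Hence $\sum a^2w\le2K\sum a^2$. So the mean of $w$ over any cube of side $r$ is at most some $\Lambda_0(N,K)$.

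Fix
$$K'=4e^4K,\qquad\Lambda=\max(\Lambda_0,\,2\cdot5^Ne^6K'),\qquad L=2\cdot6^N\Lambda,$$
and let $b=b(L)$, $r_0=r_0(L)$.

If $w\le2\Lambda$, we are done. Otherwise there is a largest power of two, $R$, such that some dyadic cube $Q_*$ of side $R$ has mean greater than $2\Lambda$. Every dyadic cube of side $2R$ has mean at most $2\Lambda$. Therefore $w\le2\Lambda(2R)^N$, and (5) holds with $r=R$ for every $j$. It remains to bound $R$, and we may assume $R\ge r_0$.

**Step 2: metrics that ignore large values of $w$.** These are a variant of Agmon's metric [Ag]. A *step* joins two sites at distance $1$. For $r\ge r_0$, give a step cost $0$ if one of its endpoints is within distance $1$ of $\{w>br^2\}$, and cost $1$ otherwise. Let $d_r(j,k)$ be the least cost of a path from $j$ to $k$.

Then $d_r(j,k)\le|j-k|$. If $w_j>br^2$, then $d_r(j,k)=0$ whenever $|k-j|\le2$. So for every nonempty set $E$,
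$$D\,d_r(\cdot,E)\le2\cdot1_{\{w\le br^2\}} .\tag{8}$$
Moreover,
$$\text{if (5) holds at }j\text{ and }|k-j|\ge r,\quad\text{then}\quad d_r(j,k)\ge r/2 .\tag{9}$$
Indeed, for each $n=0,\dots,r-1$, a path from $j$ to $k$ contains a step from the sphere of radius $n$ about $j$ to the sphere of radius $n+1$. That step is free only if $\{w>br^2\}$ meets a sphere of radius $n-1$, $n$, $n+1$ or $n+2$. By thinness, this happens for at most $r/2$ values of $n$.

**Step 3: localization at scale $R$.** Choose $j_*\in Q_*$ and put
$$\rho=\exp\big(-\gamma\,d_R(\cdot,j_*)/R\big),\qquad 0<\gamma\le1,\qquad8e^4Kb\gamma^2\le\tfrac12 .$$
Splitting paths and using (9) gives $d_R(j,j_*)\ge\frac R2\lfloor|j-j_*|/R\rfloor$. Since (5) holds everywhere at scale $R$,
$$\sum\rho^2w\le C_*R^N,\qquad C_*=C_*(N,L,\gamma).\tag{10}$$

By (7) and (8), $w^2(D\rho)^2\le4e^4b\gamma^2\rho^2w$. Also $D(\rho a)\le e^2\rho\,Da+|a|\,D\rho$. Insert $\rho a$ in (6) and absorb the term containing $D\rho$. For every bounded $a$ we obtain
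$$\sum\rho^2a^2w\le K'\sum\rho^2a^2+K'\sum\rho^2w^2(Da)^2 .\tag{11}$$

**Step 4: every smaller scale has a fixed cost.** Let $r$ be a power of two in $[r_0,R]$. Let $E$ be the union of the dyadic cubes of side $r$ on which the mean of $w$ exceeds $\Lambda$. The remaining cubes in $Q_*$ carry mass at most $\Lambda R^N$, and $\rho^2\ge e^{-2}$ on $Q_*$. Hence
$$\sum_E\rho^2w\ge e^{-2}\Lambda R^N .\tag{12}$$

Take $a=(1-2d_r(\cdot,E)/r)^+$. Then $a=1$ on $E$, and $Da\le\frac4r1_{\{w\le br^2\}}$ by (8).

Suppose $\operatorname{dist}(j,E)>2r$. Then the ball in (5) meets at most $5^N$ dyadic cubes of side $r$, none of them in $E$. So (5) holds at $j$, and $a_j=0$ by (9). Thus $a$ is supported in the $2r$-neighbourhood of $E$.

The $2r$-neighbourhood of one cube has $(5r)^N$ sites. On it, $\rho^2$ is at most $e^6$ times its minimum over the cube. Therefore
$$K'\sum\rho^2a^2\le\frac{5^Ne^6K'}{\Lambda}\sum_E\rho^2w\le\frac12\sum_E\rho^2w .$$
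Now (11) and (12) give
$$e^{-2}\Lambda R^N\le\frac{32K'}{r^2}\sum_{\{w\le br^2\}}\rho^2w^2 .\tag{13}$$

**Step 5: summation over scales.** For each $j$, the sum of $r^{-2}$ over the powers of two with $br^2\ge w_j$ is at most $2b/w_j$. Let $n$ be the number of powers of two in $[r_0,R]$. Summing (13) and using (10),
$$n\,e^{-2}\Lambda R^N\le64K'b\sum\rho^2w\le64K'bC_*R^N .$$
This bounds $n$, hence $R$, hence $w$. ∎

## 4. Proof of Theorem 1

**Step 1: a quantitative form of (LL).** Condition (LL) is equivalent to the existence of $M,\varepsilon,C_0>0$ such that
$$J_M(\psi)\ge\varepsilon\|\psi\|_1-C_0\|H\psi\|_1\qquad(\psi\in C_c^\infty).\tag{14}$$
Clearly (14) implies (LL). Conversely, suppose (14) fails for $\varepsilon=1/n$ and $C_0=n$, for every $n$. The normalized counterexamples then form a null sequence with $J_M(\psi_n)<1/n$.

By density, (14) extends to compactly supported $\psi\in W^{2,2}$.

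Put $H_\lambda=H+\sigma\lambda$ for $0\le\lambda\le\lambda_0$, with $\lambda_0>0$ small. Then (14) holds for $H_\lambda$ with $\varepsilon/2$ in place of $\varepsilon$, and
$$\operatorname{spec}(\sigma H_\lambda)\cap(-\delta/2,\lambda)=\emptyset .\tag{15}$$
We first bound all bounded $T$-periodic solutions of
$$u_t+H_\lambda u+\sigma g(t,x,u)=0 .\tag{16}$$
In Steps 2–4, constants are independent of $u$ and $\lambda$.

**Step 2: the time average.** Let $v=\bar u$, and let $G$ be the time average of $g(t,x,u)$. Then
$$\sigma H_\lambda v=-G,\qquad|G|\le\|g\|_\infty .$$
By Lemma 5(i), $|u-v|\le C_1$. So it suffices to bound $v$.

We have $G\ge g_M^+$ where $v\ge M+C_1$, and $G\le g_M^-$ where $v\le-M-C_1$. Hence, for $\eta\in C_c^\infty$,
$$\int\eta^2Gv\ge J_M(\eta^2v)-C\int\eta^2 .$$
Together with (14), this gives
$$\frac\varepsilon2\int\eta^2|v|\le C\int\eta^2+C_0\|H_\lambda(\eta^2v)\|_1-\sigma\int\eta^2v\,H_\lambda v .\tag{17}$$

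**Step 3: case (b).** Lemma 6 gives $\|\lambda v\|_\infty\le C$, and so $\|Hv\|_\infty\le C$. The function $z=SHv$ satisfies $\|z\|_\infty\le C$ and $Hz=Hv$. Thus
$$-\sigma\int\eta^2v\,H_\lambda v=-\sigma\int z\,H(\eta^2v)-\lambda\int\eta^2v^2\le C\|H(\eta^2v)\|_1 .$$
Since $v$ is bounded, a cutoff argument allows $\eta^2=\theta_{\gamma,y}$ in (17). Using (4) for the gradient,
$$\int\theta|v|\le C\int\theta+C\gamma\int\theta(|v|+|\nabla v|)\le C\int\theta+C\gamma\int\theta|v| .$$
Fix $\gamma$ small. Then $\int\theta|v|\le C$ for all $y$, and (4) bounds $v$.

**Step 4: cases (a) and (c).** By (15) and the spectral theorem,
$$-\langle\sigma H_\lambda\psi,\psi\rangle\le\frac2\delta\|H_\lambda\psi\|_2^2\qquad(\psi\in W^{2,2}).$$
This is the inequality used by Brezis and Nirenberg [BN]. Applying it to $\psi=\eta v$,
$$-\sigma\int\eta^2v\,H_\lambda v=-\langle\sigma H_\lambda(\eta v),\eta v\rangle+\sigma\int|\nabla\eta|^2v^2\le\frac2\delta\|H_\lambda(\eta v)\|_2^2+\int|\nabla\eta|^2v^2 .$$
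With $Y=2\nabla\eta\cdot\nabla v+v\Delta\eta$, we have
$$H_\lambda(\eta v)=\eta H_\lambda v-Y,\qquad H_\lambda(\eta^2v)=\eta^2H_\lambda v-2\eta Y-2|\nabla\eta|^2v .$$
Since $|H_\lambda v|\le\|g\|_\infty$, inequality (17) yields
$$\int\eta^2|v|\le C\int\eta^2+C\int\big(|\nabla\eta|^2+|\Delta\eta|^2\big)\big(1+v^2+|\nabla v|^2\big).\tag{18}$$

*Discretization.* Let $Q_j=j+[0,1)^N$ and $w_j=1+\int_{Q_j}|v|$. Take a smooth partition of unity $\chi_j=\chi(\cdot-j)\ge0$, with $\chi_j$ supported in the interior of $3Q_j$. For finitely supported $a$, put
$$\eta=\sum_j a_j\chi_j,\qquad \omega_j=\max_{|k-j|_\infty\le1}|a_k-a_j| .$$
On $Q_j$ we have $|\eta-a_j|+|\nabla\eta|+|\Delta\eta|\le C\omega_j$. By (4),
$$\int_{Q_j}(1+v^2+|\nabla v|^2)\le C\sum_{|k-j|_\infty\le1}w_k^2 .$$
Also $\omega_j\le2(Da)_k$ when $|k-j|_\infty\le1$, and
$$a_j^2w_j\le a_j^2+2\int_{Q_j}\eta^2|v|+C\omega_j^2w_j^2 .$$
Summing over $j$ and using (18) gives (6), with $K$ independent of $u$ and $\lambda$.

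In case (a), $w$ is thin. Lemma 7 bounds $w$, and (4) bounds $v$.

*Thinness in case (c).* Put $q=|v|/\varphi$. Since $\sigma\lambda\ge0$, Kato's inequality gives
$$-\operatorname{div}(\varphi^2\nabla q)\le C|x|^{-2}q+C\qquad\text{for large }|x| .$$
Rescale the De Giorgi–Moser bound for subsolutions [HL, Thm. 4.1]. For large $|y|$ and $s\le|y|/2$, it gives
$$|v(y)|\le Cs^{-N}\int_{B_s(y)}|v|+Cs^2 .$$
Assume (5) with $r$ large, and take $s=r/100$. Then $w_k\le C(L+r^2)\le b(L)r^2$ whenever $|k-j|_\infty\le r+1$ and $|k|_\infty\ge r/32$. The sites with $|k|_\infty<r/32$ meet at most $r/16+1\le r/8$ spheres about $j$. So $w$ is thin, uniformly in $u$ and $\lambda$, and Lemma 7 applies again.

**Step 5: existence.** Let $0<\lambda\le\lambda_0$. By (15), $0\notin\operatorname{spec}H_\lambda$. For $u\in L^2(\mathbb T\times\mathbb R^N;\theta^2\,dt\,dx)$, let $\Phi(u)$ be the bounded periodic solution $U$ of
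$$U_t+H_\lambda U=-\sigma g(t,x,u).$$
By Lemma 5(ii) and dominated convergence, $\Phi$ is continuous on this weighted space. Its range is uniformly bounded and uniformly Hölder continuous, hence relatively compact. Schauder's theorem gives a bounded periodic solution $u_\lambda$ of (16).

By Steps 2–4 and (4), the $u_\lambda$ converge locally uniformly along a sequence $\lambda\to0$. The limit is a bounded $T$-periodic solution of (1). The case $\lambda=0$ of Steps 2–4 is the asserted a priori bound. If $g$ does not depend on $t$, apply Schauder's theorem in the subspace of time-independent functions. ∎

**Remark.** The bound depends on $g$ only through $\|g\|_\infty$, $M$, $\varepsilon$ and $C_0$. So one bound $A$ serves for all perturbations of $g$ of size at most $\varepsilon/2$. Take the perturbation $-\sigma\mu\max(-A,\min(s,A))$. It shows that existence persists for the potential $V+\mu$ when $|\mu|\le\varepsilon/(2A)$. Thus, for a given $g$, solvability extends a short distance into the spectrum.

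## 5. Necessity and explicit forms of (LL)

**The classical case.** Suppose $0\notin\operatorname{spec}_{\rm ess}H$. Then $\ker H$ is finite-dimensional and consists of exponentially decaying functions. For $\psi\in C_c^\infty$ and bounded, compactly supported $F$, Lemma 6 gives
$$\int(\psi-\Pi\psi)F=\int\psi\,HSF=\int(H\psi)\,SF .$$
Hence $\|\psi-\Pi\psi\|_1\le C\|H\psi\|_1$. So every null sequence has a subsequence converging in $L^1$ to a unit vector of $\ker H$. Every such vector arises in this way, by cutting off and mollifying. Since $J_M\uparrow J_\infty$ and the unit sphere of $\ker H$ is compact, (LL) is equivalent to $J_\infty>0$ on $\ker H\setminus\{0\}$.

In the setting of [CL] the solution also has finite energy. There $\inf\operatorname{spec}_{\rm ess}H>0$ and $|g|\le m(x)+\ell(x)|s|$, with $m\in L^2$ and $\ell\in L^p$, $p<\infty$. So $H-\ell\ge c>0$ on functions supported outside a large ball. Let $\zeta$ be a smooth cutoff that vanishes on that ball and equals $1$ near infinity. Testing (1) with $\zeta^2\theta^2u$ gives
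$$c\|\zeta\theta u\|_2^2\le C+2\gamma^2\|\zeta\theta u\|_2^2+C\|\zeta\theta u\|_2 .$$
Letting $\gamma\to0$ gives $u\in L^2(\mathbb T\times\mathbb R^N)$. Parabolic regularity then gives $u\in C(\mathbb T;W^{1,2})$.

**Proof of Theorem 2.** Here $J_M\to J_\infty$ uniformly on the unit ball of $L^1$. So we may use $J_\infty$ in both (LL) and (14).

(i) By Theorem 1, it suffices to derive (14) from a solution $u$ that is bounded for $t>0$. For some $\varepsilon>0$ we have $\beta_-+\varepsilon\le\beta(u)\le\beta_+-\varepsilon$. Multiply (1) by $\sigma\psi(x)$, integrate in $x$, average over $[T,nT]$, and let $n\to\infty$. The term $u_t$ disappears, and we obtain
$$J_\infty(\psi)-\varepsilon\|\psi\|_1\ge-\|u\|_\infty\|H\psi\|_1 .$$

(ii) We use the inequality $\|\nabla\psi\|_1^2\le C\|\psi\|_1\|\Delta\psi\|_1$. It follows from $\psi=e^{s\Delta}\psi-\int_0^se^{\tau\Delta}\Delta\psi\,d\tau$ by optimizing in $s$.

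Assume (2) and (3), and let $\psi_n$ be a null sequence. It is bounded in $W^{1,1}$. So any subsequence has a further subsequence converging in $L^1_{\rm loc}$ and almost everywhere to some $\phi\in L^1$ with $H\phi=0$.

Put $\xi_n=\psi_n-\phi$. Since $V\to0$ at infinity, $\|\Delta\xi_n\|_1\to0$. Hence $\|\nabla\xi_n^\pm\|_1\to0$. We may therefore replace $\bar h$ by its moving average $h_R$ in $J_\infty(\xi_n)$, with error $o(1)$. By (3),
$$J_\infty(\xi_n)\ge c\|\xi_n\|_1-o(1).$$
Dominated convergence gives
$$J_\infty(\psi_n)=J_\infty(\phi)+J_\infty(\xi_n)+o(1),\qquad1=\|\phi\|_1+\|\xi_n\|_1+o(1).$$
With (2), this proves (LL).

Conversely, assume (14). By cutting off and mollifying, it extends to all $\phi\in L^1$ with $\Delta\phi\in L^1$. This gives (2). Next let $\psi$ be the mollification of $1_{B_R(y)}$ at unit scale. Then
$$\|H\psi\|_1+\|\psi-1_{B_R(y)}\|_1=o(R^N)\qquad\text{uniformly in }y .$$
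Applying (14) to $\pm\psi$ gives (3) for large $R$. ∎

## 6. Failure for $N\ge4$: proof of Theorem 3

We use the dyadic tree familiar from branched transport [X].

**Lemma 8.** *Let $N\ge4$. There is a smooth function $w\ge c>0$ on $\mathbb R^N$ with the following properties.*

1. *$|\partial^\alpha w|\le C_\alpha w$ for every multi-index $\alpha$.*
2. *$\int_{B_R}w^2\le CR^{N+1}$ for $R\ge1$.*
3. *For each $A$ there is $c_A>0$ with $|\{w\ge A\}\cap B_R|\ge c_AR^N$ for large $R$.*
4. *For some $K$ and all $\eta\in C_c^\infty$, $\ \int\eta^2w\le K\int\eta^2+K\int w^2|\nabla\eta|^2$.*

*Proof.* For $k\ge0$, let $\mathcal D_k$ be the family of dyadic cubes of side $2^k$. For $Q\in\mathcal D_k$, let $\ell_Q:[0,1]\to\mathbb R^N$ run affinely from the centre $c_Q$ of $Q$ to the centre of its parent. Define
$$\int F\,d\mu_k=8^k\sum_{Q\in\mathcal D_k}\int_0^1F(\ell_Q(s))\,ds,\qquad\mu=\sum_k\mu_k,$$
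$$w_k=\mu_k*e^{-\langle\cdot\rangle},\qquad w=\sum_kw_k .$$

The segment $\ell_Q$ lies in the closure of $Q$ and has length $\sqrt N\,2^{k-1}$. Its distance from the origin is at least $2^{k-1}$. Since $N\ge4$,
$$\mu_k(B_1(y))\le C\min(4^k,\langle y\rangle^2),\qquad\mu_k(B_R)\le C2^{(3-N)k}R^N\le C2^{-k}R^N .$$
So $\mu$ has polynomial growth, $w$ is smooth, and property 1 holds.

For $R\ge1$ we get $\sup_{B_R}w_k\le C\min(4^k,R^2)$ and $\int_{B_R}w_k\le C2^{-k}R^N$. Hence
$$\|w\|_{L^2(B_R)}\le CR^{N/2}\sum_k\min(2^{k/2},R\,2^{-k/2})\le CR^{(N+1)/2},$$
which is property 2.

Next,
$$w\ge c4^k\quad\text{within distance }1\text{ of }\operatorname{supp}\mu_k .\tag{19}$$
Since $\operatorname{supp}\mu_k$ is periodic, this gives property 3. Also $w\ge w_0\ge c$.

For property 4, put
$$S_k=\sum_{Q\in\mathcal D_k}\eta(c_Q)^2,\qquad I_k=4^k\int|\nabla\eta|^2\,d\mu_k .$$
Every point $y$ of the segment $\ell_Q$ satisfies
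$$\eta(y)^2\le\tfrac32\eta(c_Q)^2+C4^k\int_0^1|\nabla\eta(\ell_Q(s))|^2ds .\tag{20}$$
Take $y=\ell_Q(1)$ and sum over $Q\in\mathcal D_k$. Each parent has $2^N\ge16$ children, so
$$8^{k+1}S_{k+1}\le\tfrac34\,8^kS_k+CI_k .$$
Only finitely many terms are nonzero. Hence $\sum_k8^kS_k\le4S_0+C\sum_kI_k$. Using (20) again,
$$\int\eta^2d\mu\le CS_0+C\sum_kI_k .\tag{21}$$

We also need the Poincaré inequality
$$\int F^2e^{-\langle z\rangle}dz\le C\int_{B_1}F^2+C\int|\nabla F|^2e^{-\langle z\rangle}dz .$$
To prove it, note that $-\operatorname{div}(e^{-\langle z\rangle}z/\langle z\rangle)\ge\frac12e^{-\langle z\rangle}$ outside a large ball. Multiply by $F^2$, integrate by parts, and use the ordinary Poincaré inequality on that ball.

Apply this inequality to $F=\eta(y+\cdot)$ and integrate against $d\mu(y)$. Then apply (21) to $\eta(\cdot+z)$ and integrate over $z\in B_1$. The result is
$$\int\eta^2w\le C\int\eta^2+C\int|\nabla\eta|^2\Big(w+\sum_k4^k\,\mu_k*1_{B_1}\Big).$$
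By (19), $4^k\mu_k*1_{B_1}\le Cw\,w_k$. Also $w\le Cw^2$. So the last bracket is at most $Cw^2$. ∎

**The potential.** Let $\beta(s)=\arctan s-1$ and $\tau=1/(8K)$. Put
$$W(x)=w\Big(\frac{x}{2\tau}\Big),\qquad U=\frac12+\tau W,\qquad V=\frac{\beta(U)-\Delta U}{U}.$$
By property 1, $V$ is bounded with all its derivatives. By construction,
$$HU+\beta(U)=0 .$$

The function $s\beta(s)$ is at most $-\frac14$ at $s=\frac12$, and its derivative is at most $2$. So $U\beta(U)\le-\frac14+2\tau W$. Property 4, rescaled, gives
$$\int\eta^2U\beta(U)\le\Big(2\tau K-\frac14\Big)\int\eta^2+8\tau^3K\int W^2|\nabla\eta|^2\le\int U^2|\nabla\eta|^2 .$$
Therefore
$$\langle H(\eta U),\eta U\rangle=\int U^2|\nabla\eta|^2-\int\eta^2U\beta(U)\ge0 .$$
Every test function has the form $\eta U$, so $H\ge0$. Thus (Gap) holds with $\sigma=1$. Condition (LL) holds because $\beta(-\infty)<0<\beta(+\infty)$.

**No solution stays bounded.** Suppose $u$ is a solution with $|u|\le A$ for $t>0$. Put $z=(U-u)^+$. Let $\eta$ equal $1$ on $B_R$ and vanish outside $B_{2R}$, with $|\nabla\eta|\le C/R$.

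Subtract the equations for $U$ and $u$, and test with $\eta^2z$. Since $H\ge0$,
$$\frac12\frac d{dt}\int\eta^2z^2\le\int|\nabla\eta|^2z^2-\int\eta^2z\,\big(\beta(U)-\beta(u)\big).$$
By property 2, the first term on the right is at most $C_AR^{N-1}$. The last integrand is nonnegative. On $B_R\cap\{U\ge A+1\}$ it is at least $\beta(A+1)-\beta(A)>0$. By property 3, its integral is at least $c'_AR^N$, with $c'_A>0$.

So for one large fixed $R$, the right side is at most $-1$ for all $t>0$. This contradicts $\int\eta^2z^2\ge0$. ∎

## 7. Failure inside the spectrum: proof of Theorem 4

The idea is that a weak modulation travelling outwards amplifies the spatial oscillations of the time average.

Fix $h\in C_c^\infty(-1,1)$ with $0\le h\le1$ and $h\not\equiv0$. Then $\int he^{ix}dx\ne0$. Put $c(t,x)=\cos(t-\langle x\rangle)$.

**Lemma 9.** *There is $\varepsilon>0$ with the following property. If $0<\kappa\le\varepsilon$, and $\beta$ is smooth with $\beta(0)=0$ and $|\beta'|\le\varepsilon$, then*
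$$u_t=u_{xx}+u-\beta(u)+\kappa cu+h\tag{22}$$
*has no bounded $2\pi$-periodic solution on $\mathbb R\times\mathbb R$.*

*Proof.* Suppose $u$ is such a solution. Below, $o(\cdot)$ refers to $\varepsilon\to0$, uniformly in $\beta$, $\kappa$ and $u$. Put
$$v=\bar u,\qquad z=u-v,\qquad A=\sup(v^2+v'^2)^{1/2}<\infty .$$

*The oscillating part.* We have $z_t-z_{xx}-z=\kappa cv+O(\varepsilon\|z\|_\infty)$. Lemma 5(i) and the gradient estimate for the heat equation give
$$\|z\|_\infty+\|z_x\|_\infty\le C\kappa A,\qquad z=\kappa\operatorname{Re}(e^{it}y)+o(\kappa A).$$
Here $y$ is the bounded solution of $-y''-y+iy=e^{-i\langle x\rangle}v$. It is the convolution of the right side with an integrable kernel whose Fourier multiplier is $m(\xi)=(\xi^2-1+i)^{-1}$.

*The averaged equation.* Averaging (22) gives
$$v''+v=\overline{\beta(u)}-\kappa\,\overline{cz}-h=-h+O(\varepsilon A).\tag{23}$$
Let $X=\varepsilon^{-1/2}$ and $x\ge X$. By (23), locally uniformly in $s$,
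$$e^{-i(\langle x+s\rangle-\langle x\rangle)}v(x+s)=\tfrac12(v-iv')(x)+\tfrac12(v+iv')(x)\,e^{-2is}+o(A).$$
Since $m(0)=-(1+i)/2$ and $m(-2)=(3-i)/10$, it follows that
$$\overline{cz}=\frac\kappa2\operatorname{Re}\big(e^{i\langle x\rangle}y\big)+o(\kappa A)=-\frac\kappa{20}(v+2v')+o(\kappa A).\tag{24}$$

*An energy that grows outwards.* Let $\Psi(s)=\int_0^s\beta$, and define
$$E(x)=\frac12(v^2+v'^2)-\overline{\Psi(u)}-\frac{\kappa^2}{20}\Big(vv'+\frac12v^2\Big).$$
Then $E=\frac12(v^2+v'^2)+o(A^2)$. For $x\ge X$, (23) gives
$$E'=-\kappa v'\,\overline{cz}-\overline{(\beta(u)-\beta(v))z_x}-\frac{\kappa^2}{20}(v'^2+vv''+vv').$$
The middle term is $O(\varepsilon\kappa^2A^2)$. By (23) and (24),
$$E'=\frac{\kappa^2}{20}\big(v^2+v'^2+o(A^2)\big)=\frac{\kappa^2}{10}\big(E+o(A^2)\big).$$
Since $E$ is bounded on $[X,\infty)$, this forces $E=o(A^2)$ there. The same argument applies after the reflection $x\mapsto-x$. Hence $v^2+v'^2=o(A^2)$ for $|x|\ge X$.

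*Conclusion.* Put $Z=e^{ix}(v'-iv)$. Then $|Z|^2=v^2+v'^2$ and $Z'=e^{ix}(v''+v)$. Integrating (23) from $-X$,
$$Z(x)=-\int_{-\infty}^xh(s)e^{is}ds+o(A)\qquad(|x|\le X).$$
Thus $A\le\|h\|_1+o(A)$, so $A=O(1)$. Taking $x=X$ gives $\int he^{is}ds=o(1)$. This is false for small $\varepsilon$. ∎

**Proof of Theorem 4.** Fix $\varepsilon$ as in Lemma 9, and put $\beta(s)=4\sigma\tanh(\varepsilon s/4)$.

For each integer $n\ge1/\varepsilon$ there is $L_n$ such that (22), with $\kappa=1/(2n)$, has no $2\pi$-periodic solution on $\{|x|<L_n\}$ with $|u|\le n$. Otherwise, interior estimates and a diagonal argument would give a solution contradicting Lemma 9.

Choose points $x_n\to\infty$ and smooth cutoffs $0\le\zeta_n\le1$ with disjoint, locally finite supports, such that $\zeta_n=1$ on $\{|x-x_n|\le L_n\}$. Choose a smooth $\chi$ with $|\chi|\le1$ and $\chi(s)=s$ for $|s|\le\frac12$. Define $g$ by
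$$\sigma g(t,x,s)=\beta(s)-\sum_n\zeta_n(x)\Big[c(t,x-x_n)\,\chi\Big(\frac s{2n}\Big)+h(x-x_n)\Big].$$
The sum is bounded by $2$. So $g$ is smooth and bounded, and $g\operatorname{sgn}s\ge1$ for large $|s|$.

Suppose $u$ is a bounded $2\pi$-periodic solution of (1), and take $n\ge\max(\|u\|_\infty,1/\varepsilon)$. Then $u(t,x_n+x)$ solves (22) on $\{|x|<L_n\}$ with $\kappa=1/(2n)$. This contradicts the choice of $L_n$. ∎
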